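\documentclass[twoside]{amsart}

\usepackage{amssymb}

\newtheorem{Theorem}{\indent \sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\indent \sc Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{\indent \sc Remark}
\newtheorem{Example}[Theorem]{\indent \sc Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title[Strongly Cohen--Macaulay ideals and Koszul cycles]
{\Large Strongly Cohen--Macaulay ideals \\
and the duality of Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary 13H10;
Secondary 13D02, 13D45.}

\begin{abstract}
We give a short proof of the theorem of Corso and Polini that detects the
strong Cohen--Macaulayness of an ideal of second analytic deviation one from
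the depths of its powers. The proof rests on the duality of Koszul cycles and
uses no reductions, residual intersections or equations of Rees algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Gorenstein local ring of dimension $d$ and let $I$ be a
proper ideal of grade $g$. One calls $I$ {\it strongly Cohen--Macaulay} when
each non-zero Koszul homology module of a generating sequence of $I$ is
Cohen--Macaulay. Huneke used this condition to obtain Cohen--Macaulay residual
intersections \cite{H2}. It holds for ideals in the linkage class of a complete
intersection \cite{H1} and for Cohen--Macaulay ideals with at most $g+2$
generators \cite{AH}. It is usually paired with the condition $G_s$, which asks
that $\mu(I_\p)\leq \dim R_\p$ for all primes $\p\supseteq I$ of height less
than $s$; here $\mu$ is the minimal number of generators.

Suppose that the residue field is infinite, that $I$ has analytic spread
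$\ell\geq g+1$ and satisfies $G_\ell$, and that $I$ has {\it second analytic
deviation one}, that is, $\mu(I)=\ell+1$. Corso and Polini
\cite[Theorem 2.4]{CP} proved that $I$ is then strongly Cohen--Macaulay if and
only if
\[
\depth R/I^j\geq \dim R/I-j+1 \qquad\text{for } 1\leq j\leq \ell-g .
\]
The necessity of these bounds was already known \cite[2.10]{U}. For their
sufficiency, the proof in \cite{CP}, which is the only one we are aware of,
first shows that the approximation complex of \cite{HSV} resolves the relevant
powers of $I$. This takes several theorems on residual intersections, from
\cite{U,JU} among others, a computation with the equations of the Rees algebra,
the sliding depth of a minimal reduction \cite{HVV}, and the theory of proper
sequences.

The purpose of this note is to show that this whole stage can be omitted. It is
enough to have exactness on the punctured spectrum, and that comes from
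induction on $d$. A depth chase then shows that the $t$-th module of Koszul
cycles has no local cohomology in degrees $t+1,\ldots,d-g+1$. Duality exchanges
high and low degrees, and disposes of the degrees up to $t$. The analytic spread
and the residue field play no role: Theorem~\ref{main} is stated for any ideal
with $n\geq g+2$ generators that satisfies $G_{n-1}$, and the theorem of Corso
and Polini is the case $n=\mu(I)=\ell+1$. We prove both implications from basic
properties of the Koszul complex, local duality and the acyclicity lemma.

Several ingredients come from earlier work. Lemma~\ref{cycles} is standard,
and Lemma~\ref{exact} is the acyclicity argument of Herzog, Simis and
Vasconcelos \cite{HSV}. The isomorphism \eqref{dual} appears in the work of
Chardin, Na\'eliton and Tran \cite[Proposition 2.2]{CNT}, who also use a
reduction to grade two. Comparing the depth of a module with that of its dual
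goes back to Hartshorne and Ogus \cite{HO}; criteria for strong
Cohen--Macaulayness in this spirit, with depth hypotheses on the Koszul homology
rather than on the powers, are given in \cite[Theorem 1.4]{HVV} and \cite{MRS}.
From \cite{CP} we keep the adjunction of variables and the idea of chasing
depths from $I^t$ back to the cycles.

\section{The main result}

We keep $R$, $d$, $I$ and $g$ as above, give the zero module infinite depth, and
set
\[
e=d-g+2 .
\]
Two general results will be used. By {\it local duality}
\cite[Section 3.5]{BH}, a finitely generated module $M$ has $H^k_\m(M)=0$ if and
only if $\Ext_R^{d-k}(M,R)=0$. In particular $\dim R-\depth M$ does not increase
under localization. The {\it acyclicity lemma} \cite[I.1.8]{PS} says that a
complex $0\to M_r\to\cdots\to M_0$ of finitely generated modules is exact in
positive degrees if, for every $i>0$, its $i$-th homology has finite length and
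$\depth M_i\geq i$.

Let $K$ be the Koszul complex of a generating sequence $a_1,\ldots,a_n$ of $I$,
not necessarily minimal, with cycles $Z_i$, boundaries $B_i$ and homology $H_i$.
We refer to \cite[Section 1.6]{BH} for its basic properties. The module $H_i$ is
annihilated by $I$ and vanishes for $i>n-g$. For $0\leq i\leq n-g$ it has
dimension $d-g$, since by rigidity it is non-zero at any prime of height $g$
containing $I$. Thus $I$ is strongly Cohen--Macaulay exactly when
$\depth H_i\geq d-g$ for all $i$. The choice of generators is immaterial: up to
an invertible matrix, any generating sequence is a given minimal one followed by
zeros, and appending a zero replaces $H_i$ by $H_i\oplus H_{i-1}$. The property
passes to $I_\p$ for every prime $\p\supseteq I$. Note also that $I_\p$ has
grade $g$ whenever $R/I$ is Cohen--Macaulay.

\begin{Lemma}\label{cycles}
Assume that $g\geq 2$.
\begin{itemize}
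\item[$(a)$] If $i>n-g$, then $\depth Z_i\geq d-n+i+1\geq e$.
\item[$(b)$] $I$ is strongly Cohen--Macaulay if and only if $\depth Z_i\geq e$
for all $i$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $i>n-g$, either $Z_i=0$ or $0\to K_n\to\cdots\to K_{i+1}$ is a free
resolution of $Z_i$. This gives $(a)$. For $(b)$, use the exact sequences
\[
0\to B_i\to Z_i\to H_i\to 0, \qquad 0\to Z_{i+1}\to K_{i+1}\to B_i\to 0 .
\]
If all $Z_i$ have depth at least $e$, then $\depth B_i\geq e-1$ and
$\depth H_i\geq e-2=d-g$. Conversely, if all $H_i$ have depth at least $e-2$,
then $\depth Z_i\geq e$ implies $\depth B_i\geq e-1$ and hence
$\depth Z_{i+1}\geq e$; and $Z_0=R$ has depth $d\geq e$.
\end{proof}

The cycles are tied to the powers of $I$ by the approximation complex
\cite{HSV}. Let $S_j$ be the module of forms of degree $j$ in
$S=R[T_1,\ldots,T_n]$. On $K\otimes_R S$ the Koszul differential of
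$T_1,\ldots,T_n$ anticommutes with that of $a_1,\ldots,a_n$, so it preserves the
cycles of the latter. For each $t\geq 1$ this gives a complex
\[
{\mathcal L}_t:\quad 0\to Z_t\otimes S_0\to Z_{t-1}\otimes S_1\to\cdots\to
Z_0\otimes S_t\to I^t\to 0,
\]
where the surjection onto $I^t$ substitutes $a_j$ for $T_j$.

The homology of ${\mathcal L}_t$ does not depend on the generators either.
Indeed, an invertible change of generators gives an isomorphic complex.
Appending a zero tensors the complex $Z_\bullet\otimes S$ over $R$ with
$R[T](-1)\xrightarrow{\,T\,}R[T]$, which is the direct sum of $R$ and a
contractible complex of graded $R$-modules. The same argument shows that
${\mathcal L}_t$ is exact at any prime not containing $I$, since for the single
generator $1$ it reads $0\to R\xrightarrow{\,1\,}R\to 0$.

\begin{Lemma}\label{exact}
Assume that $g\geq 2$. If $I$ is strongly Cohen--Macaulay and satisfies $G_s$,
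then ${\mathcal L}_t$ is exact for $1\leq t\leq s-g+1$.
\end{Lemma}

\begin{proof}
Otherwise, localize at a minimal prime of the support of the homology. This
prime contains $I$, so the hypotheses persist, and the homology now has finite
length. We may take $n=\mu(I)$. The acyclicity lemma, with $I^t$ placed in
degree zero, gives a contradiction once we know that $\depth Z_i\geq i+1$ for
$0\leq i\leq t$.

If $d\geq s$, then $e\geq t+1$ and Lemma~\ref{cycles}$(b)$ applies. If $d<s$,
then $n\leq d$ by $G_s$. In that case use Lemma~\ref{cycles}$(b)$ for
$i\leq n-g$ and Lemma~\ref{cycles}$(a)$ for $i>n-g$.
\end{proof}

The next lemma turns the vanishing of local cohomology in high degrees for one
module of cycles into vanishing in low degrees for another.

\begin{Lemma}\label{duality}
Assume that $g\geq 2$, and let $u,t$ be positive integers with $u+t=n-g+1$. If
$H^k_\m(Z_u)=0$ for $u<k<e$, then $\depth Z_t\geq e-u+1$.
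\end{Lemma}

\begin{proof}
Suppose first that $g=2$, so that $e=d$ and $t=n-u-1$. We may assume $u\leq d$.
Write $M^*=\Hom_R(M,R)$. The map $K_{u+1}/B_{u+1}\to Z_u$ has kernel $H_{u+1}$
and cokernel $H_u$. These are annihilated by an ideal of grade two, so
$\Hom_R(-,R)$ and $\Ext^1_R(-,R)$ vanish on them, and the dual map is an
isomorphism. As $K$ is self-dual,
\begin{equation}\label{dual}
Z_u^*\simeq \ker\,(K_{u+1}^*\to K_{u+2}^*)\simeq Z_{n-u-1}=Z_t .
\end{equation}
By local duality, the hypothesis says that $\Ext^i_R(Z_u,R)=0$ for $0<i<d-u$.
Dualizing a minimal free resolution $F$ of $Z_u$ therefore gives an exact
sequence
\[
0\to Z_t\to F_0^*\to\cdots\to F_{d-u}^* ,
\]
and so $\depth Z_t\geq d-u+1$.

Now let $g>2$. By prime avoidance, after an invertible change of generators
$a_1,\ldots,a_{g-2}$ is a regular sequence. The ring
$\overline R=R/(a_1,\ldots,a_{g-2})$ is Gorenstein of dimension $e$, and in it
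$a_{g-1},\ldots,a_n$ generate an ideal of grade two. Let $\overline K$ be their
Koszul complex over $\overline R$, with cycles $\overline Z_i$. The natural
surjection $K\to\overline K$ is a quasi-isomorphism. Its kernel $N$ is thus an
exact complex, and we get exact sequences
\[
0\to Z_i(N)\to N_i\to Z_{i-1}(N)\to 0,\qquad
0\to Z_i(N)\to Z_i\to \overline Z_i\to 0 .
\]
We have $\depth N_i\geq\min\{d,e+1\}=e+1$, so the first sequence gives
$\depth Z_i(N)\geq e+1$ by induction on $i$. The second then gives
$H^k_\m(Z_i)\simeq H^k_\m(\overline Z_i)$ for $k<e$. The lemma involves only
local cohomology in degrees less than $e$, and the passage to $\overline R$
changes neither $e$ nor $n-g$. Hence it follows from the case $g=2$.
\end{proof}

We can now prove the theorem. Taking $n=\mu(I)=\ell+1$ gives
\cite[Theorem 2.4]{CP}.

\begin{Theorem}\label{main}
Let $R$ be a Gorenstein local ring and let $I$ be a proper ideal of grade $g$.
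Suppose that $I$ can be generated by $n$ elements, where $n\geq g+2$, and that
$I$ satisfies $G_{n-1}$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $I$ is strongly Cohen--Macaulay;
\item[$(b)$] $\depth R/I^j\geq \dim R/I-j+1$ for $1\leq j\leq n-g-1$.
\end{itemize}
\end{Theorem}

\begin{proof}
Replacing $I$ by $(I,x)\subset R[[x]]$ raises $d$, $g$ and $n$ by one. It
preserves the hypotheses and the Koszul homology. It also leaves $(b)$
unaffected, because $R[[x]]/(I,x)^j\simeq\bigoplus_{i=1}^j R/I^i$ as
$R$-modules. So we may assume that $g\geq 2$. Condition $(b)$ is then
equivalent to
\begin{equation}\label{powers}
\depth I^t\geq e-t \qquad\text{for } 1\leq t\leq n-g-1 .
\end{equation}
If $(a)$ holds, then by Lemmas~\ref{cycles} and~\ref{exact} each of these powers
$I^t$ has a resolution of length $t$ by modules of depth at least $e$. This
proves \eqref{powers}.

For the converse we use induction on $d$. If $d=g$, the Koszul homology has
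finite length and there is nothing to prove, so let $d>g$. We may assume that
\[
n\leq d+1 .
\]
Indeed, if $n>d+1$ then $\mu(I)\leq d$ by $G_{n-1}$, and all our assumptions
hold with $d+1$ in place of $n$. The case $j=1$ of $(b)$ says that $R/I$ is
Cohen--Macaulay, so the assumptions pass to $I_\p$, with the same $g$ and $n$,
for every prime $\p\supseteq I$. If $\p\neq\m$, then $I_\p$ is strongly
Cohen--Macaulay by induction. By Lemma~\ref{exact}, the homology of
${\mathcal L}_t$ therefore has finite length for $1\leq t\leq n-g$.

\smallskip
\noindent\underline{\it High degrees.} We show by induction on $t$ that
\begin{equation}\label{high}
H^k_\m(Z_t)=0 \qquad\text{for } 0\leq t\leq n-g-1 \text{ and } t<k<e .
\end{equation}
This is clear for $Z_0=R$, so let $t\geq 1$. Write $U_i$ and $D_i$ for the
kernel and the image of the map of ${\mathcal L}_t$ with source
$Z_i\otimes S_{t-i}$. Then $D_0=I^t$. Also $D_t\simeq Z_t$, because $U_t$ is a
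finite length submodule of the free module $K_t$ and hence is zero. For
$0\leq i<t$ the module $U_i/D_{i+1}$ has finite length, so $U_i$ and $D_{i+1}$
have the same local cohomology in degrees at least two.

Fix $p$ with $0<p<e-t$. For $0\leq i<t$, the sequence
$0\to U_i\to Z_i\otimes S_{t-i}\to D_i\to 0$ now yields an exact sequence
\[
H^{p+i}_\m(D_i)\longrightarrow H^{p+i+1}_\m(D_{i+1})\longrightarrow
H^{p+i+1}_\m(Z_i)\otimes S_{t-i} .
\]
The last term vanishes by induction on $t$, since $i<p+i+1<e$. We have
$H^p_\m(D_0)=0$ by \eqref{powers}, and taking $i=0,\ldots,t-1$ in turn we reach
$H^{p+t}_\m(Z_t)=0$. This proves \eqref{high}.

\smallskip
\noindent\underline{\it Low degrees.} Let $2\leq t\leq n-g$. Then $u=n-g+1-t$
lies between $1$ and $n-g-1$, so \eqref{high} and Lemma~\ref{duality} give
\begin{equation}\label{low}
\depth Z_t\geq e-u+1=d-n+t+2\geq t+1 .
\end{equation}
The bound $\depth Z_t\geq t+1$ holds for $t=1$ as well, since $Z_1$ is a second
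syzygy and $d\geq 2$.

\smallskip
\noindent\underline{\it Conclusion.} For $1\leq t\leq n-g-1$ we have shown that
$H^k_\m(Z_t)$ vanishes both for $k\leq t$ and for $t<k<e$, so
$\depth Z_t\geq e$. The same bound holds trivially for $t=0$, by \eqref{low}
with $u=1$ for $t=n-g$, and by Lemma~\ref{cycles}$(a)$ for $t>n-g$. Hence $I$ is
strongly Cohen--Macaulay by Lemma~\ref{cycles}$(b)$.
\end{proof}

The statement about the equations of the Rees algebra on which the original
proof depends, \cite[Lemma 2.3]{CP}, now comes out as a consequence.

\begin{Remark}
If the equivalent conditions of Theorem~\ref{main} hold, then the natural map
$\Sym_t(I)\to I^t$ is an isomorphism for $1\leq t\leq n-g$. For $g\geq 2$ this
is the exactness of ${\mathcal L}_t$ at $Z_0\otimes S_t$, given by
Lemma~\ref{exact}. The general case follows by adjoining variables, since
$R\to R[[x]]\to R$ makes the map for $I$ a retract of the map for $(I,x)$.
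\end{Remark}

We close by observing that the two ideals computed in \cite[Example 2.5]{CP}
also mark the limits of Theorem~\ref{main}. Both satisfy $G_{g+1}$ and have
$\Sym_2(I)\not\simeq I^2$, so by Lemma~\ref{exact} neither is strongly
Cohen--Macaulay.

\begin{Example}
$(a)$ The first is a Cohen--Macaulay ideal of $2\times 2$ minors with $d=4$,
$g=3$ and $n=6$. It satisfies $G_4$, and it satisfies condition $(b)$ of the
theorem because the bound for $j=2$ is vacuous. Thus $G_{n-1}$ cannot be
weakened to $G_{n-2}$.

\smallskip
$(b)$ The second, due to Johnson \cite[2.12]{U}, is generated by the
$4\times 4$ Pfaffians of a generic alternating $5\times 5$ matrix together with
the entries of the product of that matrix with a generic column, in
characteristic zero. It has $g=5$ and $n=10$ and satisfies $G_s$ for every $s$,
and $R/I^j$ is Cohen--Macaulay for $j\leq 3$. Thus the range in condition $(b)$
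cannot be shortened to $1\leq j\leq n-g-2$.
\end{Example}

\end{document}
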